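\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\bt}{{\boldsymbol{t}}}
\newcommand{\F}{\boldsymbol{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}[1]{{}^{t}#1}

\begin{document}

\title{The optimal dominance condition for the Leclerc--Thibon product theorem in $q$-deformed Fock spaces of higher levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
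\maketitle

\begin{abstract}
Iijima extended the Leclerc--Thibon product theorem to Uglov's canonical basis vectors $G^-(\bl;\bs)$, assuming that every gap of the multi charge $\bs$ is at least $|\bl|$. We determine the weakest possible dominance condition for each individual $\bl=\widetilde{\bl}+n\check{\bl}$. It involves only the first row and the first two columns of each component of $\check{\bl}$, and it does not restrict the gap between two components on which the product operator acts trivially. For the wedge form of the operator we obtain a necessary and sufficient condition at every single multi charge which is dominant for the restricted part $\widetilde{\bl}$.
\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $\Pi$ be the set of partitions. For a multi charge $\bs\in\Z^\ell$, the $q$-deformed Fock space $\F[\bs]$ of \cite{JMMO} has a standard basis $\{|\bl;\bs\rangle\}$ and a canonical basis $\{G^-(\bl;\bs)\}$ due to Uglov \cite{U}, both indexed by $\Pi^\ell$. Write a partition as $\lambda=\widetilde\lambda+n\check\lambda$, where $\widetilde\lambda$ is $n$-restricted, that is, $\widetilde\lambda_a-\widetilde\lambda_{a+1}<n$ for all $a$. We decompose an $\ell$-tuple $\bl=\widetilde\bl+n\check\bl$ componentwise. In level one, the Schur functions $S_\nu$ in the bosons satisfy an analogue of the Steinberg--Lusztig tensor product theorem.

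\medskip\noindent
{\bf Theorem A.} (Leclerc--Thibon \cite{LT})
{\it If $\ell=1$, then $G^-(\lambda)=S_{\check\lambda}G^-(\widetilde\lambda)$.}

\medskip
From now on $\ell\ge2$. Iijima introduced operators $S_\bnu$ $(\bnu\in\Pi^\ell)$, recalled in \S4.1, and proved the following.

\medskip\noindent
{\bf Theorem B.} (Iijima \cite[Theorem 4.12]{I2})
{\it If $s_j-s_{j+1}\ge|\bl|$ for all $1\le j<\ell$, then}
\begin{equation}\label{PF}
G^-(\bl;\bs)=S_{\check\bl}\,G^-(\widetilde\bl;\bs).
\end{equation}

In a given Fock space, Theorem B applies to finitely many $\bl$. Some hypothesis is needed, since for every $\bs$ there is a $\bl$ for which (\ref{PF}) fails (\S4.4). Our aim is to find the optimal one. It compares two numbers. For $\bnu\in\Pi^\ell$ and $1\le j<\ell$, put
\[
a_j(\bnu)=\nu^{(j-1)}_1+\tr{\nu}^{(j)}_1+\tr{\nu}^{(j)}_2+\nu^{(j+1)}_1\qquad(\nu^{(0)}=\emptyset).
\]
For $0\ne v\in\F[\bs]$, let $g_j(v;\bs)$ be the largest integer $g$ with the following property: if the abacus of a standard basis vector occurring in $v$ has a hole $h$ in a component $i\le j$ and a bead $b\equiv h \pmod n$ in a component $k>j$, then $h>b+ng$. Let $\omega_j=(1^j,0^{\ell-j})\in\Z^\ell$.

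The bosons from which $S_\bnu$ is built are defined twice in \cite{I2}: once on the standard basis and once on $q$-wedges. The definitions agree in the range of Theorem B, but not in general. We write $\widehat S_\bnu$ for the operator given by the second one.

\medskip\noindent
{\bf Theorem C. (Theorem \ref{main})}
{\it Let $\bl\in\Pi^\ell$ and $\bs\in\Z^\ell$ be arbitrary. Put $J=\{j\mid a_j(\check\bl)>0\}$ and $g_j=g_j(G^-(\widetilde\bl;\bs);\bs)$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $a_j(\check\bl)\le g_j$ for all $j\in J$.
\item[\rm(b)] $G^-(\bl;\bt)=S_{\check\bl}\,G^-(\widetilde\bl;\bt)$ for all $\bt\in\bs+n\sum_{j\in J}\Z_{\ge0}\,\omega_j$.
\item[\rm(c)] $g_j\ge0$ for all $j\in J$, and $G^-(\bl;\bs)=\widehat S_{\check\bl}\,G^-(\widetilde\bl;\bs)$.
\end{enumerate}}

Thus (a) implies (\ref{PF}), and every sufficient condition for (\ref{PF}) which is preserved by enlarging the gaps implies (a). A simple estimate of $g_j$ shows that (\ref{PF}) holds as soon as
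\begin{equation}\label{explicit}
\min_{i\le j}s_i-\max_{k>j}s_k\ \ge\ |\widetilde\bl|+n\,a_j(\check\bl)\qquad\text{for all }j\in J.
\end{equation}
Since $a_j(\check\bl)\le|\check\bl|$, this contains Theorem B. It allows $|\bl|$ to be unbounded for a fixed $\bs$, and it does not require $\bs$ to be decreasing. If $\widetilde\bl$ is empty, (\ref{explicit}) is exactly (a). In general $g_j$ is read off from $G^-(\widetilde\bl;\bs)$, which is the input of the product formula. We do not classify the multi charges at which (\ref{PF}) holds but is destroyed by enlarging a gap; see the remarks in \S4.4.

We now comment on earlier work. For arbitrary multi charges, the bosons were categorified by Shan--Vasserot \cite{SV}, and the resulting crystal was studied by Losev \cite{Lo} and Gerber \cite{G}. This describes the labels of the canonical basis; for a factorization of the vectors themselves, \cite{G} appeals to Theorem B. Shoji--Wada \cite{SW} proved a different product formula, for certain coefficients, when groups of charges are far apart. Our proof that (a) is sufficient begins with very large gaps, where we adapt arguments of Uglov and Iijima. We then close the gaps by the moves of Scopes \cite{Sc}. These were applied to weight spaces of Fock spaces by Leclerc--Miyachi \cite{LM} and Yvonne \cite{Y2}. We apply them to one vector at a time, in the spirit of the level one results of Chuang--Tan \cite{CT}. For necessity we differentiate the bar involution at $q=1$, as is done in \cite{Y1} in connection with the Jantzen sum formula. The obstruction to (c) turns out to be a positive semidefinite operator.

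Sections 2 and 3 collect what we need on Fock spaces and on level one. In Section 4 we prove the main theorem, assuming Propositions \ref{wedge} and \ref{converse}. These are proved in Sections 5 and 6.

\subsection*{Notations}

We write $|\lambda|$, $l(\lambda)$ and $\tr\lambda$ for the size, the length and the transpose of a partition, and $|\bl|=\sum_d|\lambda^{(d)}|$. Congruences between integers are modulo $n$.

\section{The $q$-deformed Fock spaces of higher levels}

\subsection{Abacus and straightening rules}

A {\it position} is a pair $(x,d)\in\Z\times\{1,\dots,\ell\}$. It has {\it height} $x$, {\it sector} $d$, {\it row} $r(x)=\lceil x/n\rceil$ and {\it residue} $c\in\{1,\dots,n\}$, where $c\equiv x$. Positions are ordered by Uglov's index $c+n(d-1)+n\ell(r(x)-1)$. In particular, positions of one residue are ordered first by height and then by sector.

A {\it wedge} is a product of symbols $u^{(d)}_x$, and it is {\it ordered} if its positions strictly decrease. Wedges are subject to the straightening rules \cite[Proposition 3.16]{U}. For $i\ne k$ they read
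\begin{equation}\label{mixed}
u^{(i)}_x\wedge u^{(k)}_y=q^{\varepsilon\delta}\,u^{(k)}_y\wedge u^{(i)}_x+\varepsilon(q-q^{-1})\sum_z u^{(k)}_z\wedge u^{(i)}_{x+y-z}.
\end{equation}
Here $\varepsilon=1$ if $(x,i)<(y,k)$ and $\varepsilon=-1$ otherwise; $\delta=1$ if $x\equiv y$ and $\delta=0$ otherwise; and the sum is over all $z\equiv x$ such that $(z,k)$ lies strictly between $(x,i)$ and $(y,k)$. This is the form of the rule in \cite[Proposition 4.2]{I1}, together with the term that \cite{U} gives for two factors in the same row. Within one sector, for $x\le y$, we have $u_x\wedge u_y=-u_y\wedge u_x$ if $x\equiv y$, and otherwise
\begin{equation}\label{pure}
u_x\wedge u_y=-q^{-1}u_y\wedge u_x+(q^{-2}-1)\sum_{a\ge0}(-q^{-1})^a\,u_{y-t_a}\wedge u_{x+t_a},
\end{equation}
where $t_0<t_1<\cdots$ are the integers $t$ with $0<2t<y-x$ that are congruent to $0$ or $y-x$. The ordered wedges form a basis.

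In each rule, we call the terms after the first one {\it corrections}. We often use two facts.
\begin{itemize}
\item[(S)] The rules preserve the multiset of sectors, the multiset of residues and the sum of the heights. Both factors of a correction lie strictly between the original factors.
\item[(T)] A wedge with distinct factors is a nonzero multiple of the corresponding ordered wedge, plus ordered wedges for which the sum of the squared indices is smaller. Hence we still have a basis if the factors of each ordered wedge are permuted in any way.
\end{itemize}

For $\bmu\in\Pi^\ell$ and $\bs\in\Z^\ell$, put $\beta_d=\{s_d+\mu^{(d)}_a-a+1\mid a\ge1\}$. The position $(x,d)$ is a {\it bead} if $x\in\beta_d$ and a {\it hole} otherwise. The vector $|\bmu;\bs\rangle$ is the semi-infinite ordered wedge of the beads, and these vectors form a $\Q(q)$-basis of $\F[\bs]$.

We only consider $\bmu$ of size at most some fixed $N$. Adding the same multiple of $n$ to all $s_d$ changes nothing. So we may take all $s_d$ sufficiently large and omit the factors of height $\le0$ (see \cite[\S4]{U}). Everything below holds for each sufficiently deep truncation of this kind. For a finite wedge $b$, let $r(b)$ be the sum of the rows of its factors.

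\subsection{The bar involution and the canonical basis}

The bar involution is given by $\overline q=q^{-1}$ and
\begin{equation}\label{bar}
\overline{u_{x_1}^{(d_1)}\wedge\cdots\wedge u_{x_r}^{(d_r)}}=(-q)^{\kappa(d)}q^{-\kappa(c)}\,u_{x_r}^{(d_r)}\wedge\cdots\wedge u_{x_1}^{(d_1)},
\end{equation}
where $\kappa(d)$ and $\kappa(c)$ count the pairs of factors with equal sectors and with equal residues \cite[Proposition 3.23]{U}. For $m>0$, the boson $B_{-m}$ is the derivation $u^{(d)}_x\mapsto u^{(d)}_{x+nm}$. It commutes with the bar involution.

We identify all the spaces $\F[\bs]$ as vector spaces, by writing $|\bmu\rangle$ for $|\bmu;\bs\rangle$. A vector is {\it $\bs$-invariant} if it is bar invariant in $\F[\bs]$. Its {\it terms} are the $\bmu$ occurring in it with nonzero coefficient. Put $\mathcal L=\bigoplus\Q[q^{-1}]\,|\bmu\rangle$.

\begin{theorem}[{\cite[Theorems 3.25, 3.26]{U}, \cite{KT}}]\label{canon}
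There is a unique $\bs$-invariant vector $G^-(\bl;\bs)=\sum_\bmu\Delta_{\bl,\bmu}(q)|\bmu\rangle$ congruent to $|\bl\rangle$ modulo $q^{-1}\mathcal L$. Each $\Delta_{\bl,\bmu}(q)$ is a polynomial in $-q^{-1}$ with non-negative coefficients.
\end{theorem}

In particular, no term of $G^-(\bl;\bs)$ disappears at $q=-1$.

\subsection{Signs at $q=1$}

At $q=1$, factors in the same sector anticommute and factors in different sectors commute. Let $\mathrm{inv}(d)$ and $\mathrm{inv}(c)$ be the numbers of inversions in the sequences of sectors and of residues of a wedge. We identify a wedge at $q=1$ with $(-1)^{\mathrm{inv}(d)}$ times the same monomial in an ordinary exterior algebra.

Let $[\bmu]$ be the exterior product of the beads of $|\bmu;\bs\rangle$, arranged by increasing residue, and in decreasing order within each residue. Moving a bead to a hole of the same residue produces, in this basis, one sign for each bead of that residue lying strictly between the two positions.

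\begin{lemma}\label{sign}
At $q=1$ we have $G^-(\bl;\bs)=\pm\sum_\bmu\Delta_{\bl,\bmu}(-1)\,[\bmu]$. Thus all terms survive, and their coefficients in the basis $[\bmu]$ have the same sign.
\end{lemma}

\begin{proof}
Let $\theta$ send $q$ to $-q$ and multiply each wedge by $(-1)^\iota$, where $\iota=\mathrm{inv}(c)+\mathrm{inv}(d)$. By inspection, $\theta$ respects the straightening rules. Reversing a wedge changes $\iota$ by $\kappa(c)+\kappa(d)$ modulo $2$, so $\theta$ commutes with (\ref{bar}). By uniqueness, $\theta G^-(\bl;\bs)=(-1)^{\iota(\bl)}G^-(\bl;\bs)$. Since $|\bmu\rangle=(-1)^{\iota(\bmu)}[\bmu]$ at $q=1$, the formula follows.
\end{proof}

\section{The product theorem of level one}

In this section the level is one. Let $S_\nu=s_\nu(B)$ be obtained from the Schur function $s_\nu$ by substituting $B_{-m}$ for the power sum $p_m$.

\begin{theorem}[{\cite[Theorems 6.7, 6.9]{LT}}]\label{LT}
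The operators $S_\nu$ preserve $\mathcal L$, and $G^-(\lambda)=S_{\check\lambda}G^-(\widetilde\lambda)$. In particular, $S_{\check\lambda}|\widetilde\lambda\rangle\equiv|\lambda\rangle$ modulo $q^{-1}\mathcal L$.
\end{theorem}

We also need the action at $q=-1$. The beads of residue $c$ have heights $b_c+n(\kappa^c_a-a+1)$, $a\ge1$, for a unique integer $b_c$ and partition $\kappa^c$. The $\kappa^c$ form the $n$-quotient. For fixed $(b_c)$, identify the standard basis vector with $\prod_c s_{\kappa^c}(X_c)$, where $X_1,\dots,X_n$ are independent alphabets. At $q=-1$, factors of equal residue anticommute and the others commute. By the Murnaghan--Nakayama rule, $B_{-m}$ then acts as multiplication by $\sum_c p_m(X_c)$.

\section{The optimal product theorem of higher levels}

\subsection{$S_\bnu$ and $\widehat S_\bnu$}

\begin{definition}[{\cite[\S4, \S5.4]{I2}}]
Let $B'_{-m}[d]$ act on $|\bmu\rangle$ by applying the level one operator $B_{-m}$ to the component $\mu^{(d)}$. For wedges $v_i$ in sector $i$, put
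\[
\widehat B'_{-m}[d]\,(v_1\wedge\cdots\wedge v_\ell)=q^{-(d-1)m}\,v_1\wedge\cdots\wedge(B_{-m}v_d)\wedge\cdots\wedge v_\ell .
\]
By {\rm(T)}, this defines a linear operator. With $B'_{-m}[\ell+1]=0$, put
\[
B_{-m}[d]=B'_{-m}[d]-q^{-m}B'_{-m}[d+1],\qquad S_\bnu=\prod_{d=1}^\ell s_{\nu^{(d)}}(B[d]).
\]
Define $\widehat B_{-m}[d]$ and $\widehat S_\bnu$ in the same way from $\widehat B'_{-m}[d]$.
\end{definition}

The operator $S_\bnu$ does not depend on $\bs$. By Theorem \ref{LT}, every $B'_{-m}[d]$ preserves $\mathcal L$, and for every $\bs$
\begin{equation}\label{cong}
S_{\check\bl}\,G^-(\widetilde\bl;\bs)\equiv|\bl\rangle\mod q^{-1}\mathcal L .
\end{equation}
So (\ref{PF}) holds if and only if its right hand side is $\bs$-invariant.

\subsection{Separated vectors}

Fix $\bl$, and put $N=|\bl|$, $\bnu=\check\bl$, $S=S_\bnu$, $\widehat S=\widehat S_\bnu$, $a_j=a_j(\bnu)$ and $J=\{j\mid a_j>0\}$.

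Call the sector $d$ {\it active} if $\nu^{(d-1)}$ or $\nu^{(d)}$ is non-empty. The operator $S$ involves only active sectors, and $j\in J$ exactly when $j$ or $j+1$ is active. Cutting $\{1,\dots,\ell\}$ between $j$ and $j+1$ for all $j\in J$, we obtain consecutive {\it blocks} $C_1,\dots,C_p$. Every active sector is a block by itself.

For a given $|\bmu;\bs\rangle$, let $h^c_C$ be the least height of a hole, and $b^c_C$ the greatest height of a bead, of residue $c$ in the block $C$. If $j\in J$ and $C,C'$ are the blocks containing $j,j+1$, put
\[
\gamma^c_j(\bmu;\bs)=(h^c_C-b^c_{C'})/n-1 .
\]
Let $\gamma_j(v;\bs)$ be the minimum of these numbers over all $c$ and all terms $\bmu$ of $v$. Adding $n\omega_j$ to $\bs$ raises $\gamma_j$ by one and does not change the other $\gamma_i$.

\begin{definition}
A vector $v$ is \emph{separated} for $\bs$ if $g_j(v;\bs)\ge0$ for all $j\in J$. Put $\delta_j(\bs)=\min_{i\le j}s_i-\max_{k>j}s_k$. We say that $\bs$ is \emph{wide at $j$} if $\delta_j(\bs)\ge3N+n$, and \emph{wide} if it is wide at all $j\in J$.
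\end{definition}

A hole $h$ of $\bmu$ in a sector $i\le j$ and a bead $b$ in a sector $k>j$ satisfy
\begin{equation}\label{est}
h-b>s_i-l(\mu^{(i)})-s_k-\mu^{(k)}_1\ge\delta_j(\bs)-|\bmu| .
\end{equation}
So for wide $\bs$, all vectors of size at most $N$ are separated.

\begin{lemma}\label{adj}
A vector $v$ is separated for $\bs$ if and only if $\gamma_j(v;\bs)\ge0$ for all $j\in J$. In this case $g_j(v;\bs)=\gamma_j(v;\bs)$ for all $j\in J$.
\end{lemma}

\begin{proof}
Clearly $g_j\le\gamma_j$. If all $\gamma_j\ge0$, then in each term consecutive blocks $C,C'$ satisfy
\[
h^c_{C'}\le b^c_{C'}+n\le h^c_C\le b^c_C+n.
\]
Thus $h^c$ and $b^c$ weakly decrease along the blocks, and $g_j=\gamma_j$.
\end{proof}

The next lemma is a version, for single vectors, of the comparison of weight spaces in \cite{Y2}.

\begin{lemma}\label{move}
If $g_j(v;\bs)\ge0$, then $v$ is $\bs$-invariant if and only if it is $(\bs+n\omega_j)$-invariant.
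\end{lemma}

\begin{proof}
We use the integrable action of $U_{-q^{-1}}(\widehat{\mathfrak{sl}}_\ell)$ on semi-infinite wedges \cite[\S4]{U}; see also \cite[\S2.2]{Y2}. For $1\le d<\ell$, the generator $\dot f_d$ moves a bead from $(x,d)$ to $(x,d+1)$, and it commutes with the bar involution \cite[Proposition 4.12]{U}. If $r=s_d-s_{d+1}\ge0$, the divided power $\dot f_d^{(r)}$ is injective on $\F[\bs]$, because this space has weight $r$ for the corresponding $\mathfrak{sl}_2$. If $\beta_{d+1}\subset\beta_d$, then $|\bmu;\bs\rangle$ has $r$ addable and no removable $d$-nodes for this action. So $\dot f_d^{(r)}$ sends it to the standard basis vector with $\beta_d$ and $\beta_{d+1}$ interchanged.

Every term of $v$ has $\beta_k\subset\beta_i$ for $i\le j<k$. Hence $j(\ell-j)$ such interchanges show that $v$ is bar invariant if and only if its image under
\[
(\beta_1,\dots,\beta_\ell)\mapsto(\beta_{j+1},\dots,\beta_\ell,\beta_1,\dots,\beta_j)
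\]
is. Next, adding $n$ to all of Uglov's indices preserves the order, the straightening rules and (\ref{bar}). It acts as the rotation
\begin{equation}\label{rot}
(\beta_1,\dots,\beta_\ell)\mapsto(\beta_\ell+n,\beta_1,\dots,\beta_{\ell-1}).
\end{equation}
After $j$ rotations we reach $(\beta_1+n,\dots,\beta_j+n,\beta_{j+1},\dots,\beta_\ell)$, as required.
\end{proof}

Let $v_C$ be the ordered wedge of the beads of $|\bmu;\bs\rangle$ in the block $C$. Define a linear map $\Phi=\Phi_\bs$ by
\begin{equation}\label{Phi}
\Phi|\bmu\rangle=q^{-\sum_C(\min C-1)\,r(v_C)}\;v_{C_1}\wedge\cdots\wedge v_{C_p}.
\end{equation}
An active sector $d$ is a block, and $B_{-m}$ raises $r(v_{\{d\}})$ by $m$. Hence $\widehat B'_{-m}[d]\,\Phi=\Phi B'_{-m}[d]$, and so
\begin{equation}\label{inter}
\widehat S\,\Phi=\Phi\,S .
\end{equation}
The following proposition is proved in Section 5.

\begin{proposition}\label{wedge}
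{\rm(i)} If $v$ is separated for $\bs$, then $\Phi_\bs v=v$.

{\rm(ii)} If $\bs$ is wide, then $\widehat S$ commutes with the bar involution on vectors of size $|\widetilde\bl|$.
\end{proposition}

\subsection{The main theorem}

Fix $\bs$, put $P=\bs+n\sum_{j\in J}\Z_{\ge0}\,\omega_j$, and choose a wide $\bt^\infty\in P$. In the rest of this section and in Section 6, we write
\[
v=G^-(\widetilde\bl;\bt^\infty),\qquad w=Sv .
\]
By Proposition \ref{wedge}, (\ref{inter}) and (\ref{cong}), we have $w=G^-(\bl;\bt^\infty)$.

Call the terms of $S|\bmu\rangle$ at $q=-1$ the {\it descendants} of $\bmu$.

\begin{lemma}\label{supp}
{\rm(i)} The terms of $w$ are the descendants of the terms of $v$. A descendant of $\bmu$ is obtained by enlarging partitions in the $n$-quotients of the active sectors.

{\rm(ii)} Let $j\in J$ and let $c$ be a residue. The minimum of $\gamma^c_j$ over the descendants of $\bmu$ is $\gamma^c_j(\bmu)-a_j$. It is attained by a descendant which agrees with $\bmu$ in all residues other than $c$.

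In particular, $\gamma_j(w;\bt)=\gamma_j(v;\bt)-a_j$ for all $\bt\in P$.
\end{lemma}

\begin{proof}
Apply Section 3 in each sector $d$, with quotient partitions $\kappa^{d,c}$ and alphabets $X_{d,c}$. Let $X_d$ be the union of the $X_{d,c}$, and $X_{\ell+1}=\emptyset$. At $q=-1$, the operator $B_{-m}[d]$ is multiplication by $p_m(X_d)+(-1)^{m-1}p_m(X_{d+1})$. Thus $S$ is multiplication by $\prod_dF_d$, where
\[
F_d=\sum_{\rho,\tau}\mathrm{LR}^{\nu^{(d)}}_{\rho\,\tau}\,s_\rho(X_d)\,s_{\tr\tau}(X_{d+1})
\]
and $\mathrm{LR}$ denotes Littlewood--Richardson coefficients (compare \cite[Lemma 4.8]{I2}). Each $F_d$ is Schur positive. By Theorem \ref{canon}, both $v$ and $w$ have positive coefficients at $q=-1$ on all their terms. This gives (i).

Only active sectors change, so the drop in $\gamma^c_j$ equals the increase of $l(\kappa^{j,c})+\kappa^{j+1,c}_1$. For a Schur positive $f$, let $\deg f$ be the maximum of this quantity over the terms of $f$. The greatest length and the greatest first row occurring in $s_\alpha s_\beta$ are $l(\alpha)+l(\beta)$ and $\alpha_1+\beta_1$. The two summands of our quantity concern different alphabets, so $\deg$ is additive on products.

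We have $\deg F_{j-1}=\nu^{(j-1)}_1$ and $\deg F_{j+1}=\nu^{(j+1)}_1$, and $\deg F_d=0$ for $|d-j|>1$. If $\mathrm{LR}^{\nu}_{\rho\,\tau}\ne0$, then $\tr\nu$ dominates $\tr\rho\cup\tr\tau$, so $l(\rho)+l(\tau)\le\tr\nu_1+\tr\nu_2$. Equality holds when $\tau$ is the first column of $\nu$ and $\rho+\tau=\nu$. Hence $\deg F_j=\tr\nu^{(j)}_1+\tr\nu^{(j)}_2$, and the total degree is $a_j$. None of these degrees changes if we put $X_{d,c'}=\emptyset$ for all $c'\ne c$. This gives (ii).
\end{proof}

The necessity of our condition rests on the following proposition, proved in Section 6.

\begin{proposition}\label{converse}
Let $\bt\in P$. Suppose that $v$ is separated for $\bt$ and $w$ is not.

{\rm(i)} The vector $\Phi_\bt w$ is not $\bt$-invariant.

{\rm(ii)} If $\gamma_j(w;\bt)=-1$ for some $j\in J$, and $\bt$ is wide at all other elements of $J$, then $w$ is not $\bt$-invariant.
\end{proposition}

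\begin{theorem}\label{main}
Let $\bl\in\Pi^\ell$, $\bs\in\Z^\ell$ and $g_j=g_j(G^-(\widetilde\bl;\bs);\bs)$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $a_j(\check\bl)\le g_j$ for all $j\in J$.
\item[\rm(b)] $G^-(\bl;\bt)=S_{\check\bl}\,G^-(\widetilde\bl;\bt)$ for all $\bt\in P$.
\item[\rm(c)] $g_j\ge0$ for all $j\in J$, and $G^-(\bl;\bs)=\widehat S_{\check\bl}\,G^-(\widetilde\bl;\bs)$.
\end{enumerate}
\end{theorem}

\begin{proof}
From any $\bt\in P$ and from $\bt^\infty$ we can reach a common multi charge by adding vectors $n\omega_j$ with $j\in J$, and such additions preserve separation. So Lemma \ref{move} and the uniqueness in Theorem \ref{canon} give the following.
\begin{itemize}
\item[$(*)$] If one of $v$ and $G^-(\widetilde\bl;\bt)$ is separated for $\bt$, then they are equal. The same holds for $w$ and $G^-(\bl;\bt)$.
\end{itemize}
By $(*)$ and Lemma \ref{adj}, condition (a) says that $\gamma_j(v;\bs)\ge a_j$ for all $j\in J$. By Lemma \ref{supp}, this means that $w$ is separated for $\bs$.

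Assume (a). Then $v$ and $w$ are separated for every $\bt\in P$, and $(*)$ gives (b). Moreover $\widehat Sv=\widehat S\Phi_\bs v=\Phi_\bs w=w$, which gives (c).

Assume (c). Then $v=G^-(\widetilde\bl;\bs)$ is separated for $\bs$, and $\Phi_\bs w=\widehat Sv$ is $\bs$-invariant. By Proposition \ref{converse}(i), $w$ is separated for $\bs$. So (a) holds.

Finally, suppose that (a) fails, say $\gamma_j(v;\bs)<a_j$. Choose $\bt\in P$ with $\gamma_j(v;\bt)=a_j-1\ge0$ which is wide at all other elements of $J$. Then $v=G^-(\widetilde\bl;\bt)$ by $(*)$, and $\gamma_j(w;\bt)=-1$. By Proposition \ref{converse}(ii), (b) fails at $\bt$.
\end{proof}

\subsection{Explicit conditions}

\begin{corollary}\label{cor}
{\rm(i)} If $\delta_j(\bs)\ge|\widetilde\bl|+n\,a_j(\check\bl)$ for all $j\in J$, then {\rm(a), (b)} and {\rm(c)} hold. If $\widetilde\bl$ is empty, the converse is also true.

{\rm(ii)} Suppose that $s_j-s_{j+1}\ge|\widetilde\bl|$ for all $j$. Then $G^-(\bl;\bs)=\widehat S_{\check\bl}\,G^-(\widetilde\bl;\bs)$ if and only if $a_j(\check\bl)\le g_j$ for all $j$.

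{\rm(iii)} Suppose that $s_1\ge\cdots\ge s_\ell$. Then $G^-(n\bnu;\bs)=\widehat S_\bnu|\emptyset;\bs\rangle$ if and only if $s_j-s_{j+1}\ge n\,a_j(\bnu)$ for all $j$.
\end{corollary}

\begin{proof}
By (\ref{est}), $g_j\ge\lfloor(\delta_j(\bs)-|\widetilde\bl|)/n\rfloor$. If $\widetilde\bl$ is empty, equality holds, because $h-b$ then runs over all multiples of $n$ greater than $\delta_j(\bs)$. Now apply Theorem \ref{main}.
\end{proof}

\begin{example}\rm
(i) Let $\ell=2$ and $\bl=((nm)^r,\emptyset)$ with $m\ge2$. Then $a_1=2r$. The optimal condition is $s_1-s_2\ge2nr$, whereas Theorem B requires $s_1-s_2\ge mnr$. For instance, for $n=2$, $\bs=(2,-2)$ and every $m$,
\[
G^-(((2m),\emptyset);\bs)=\sum_{i=0}^m(-q^{-1})^i\,\bigl(S_{(m-i)}\emptyset,\ S_{(1^i)}\emptyset\bigr).
\]

(ii) Let $\check\bl=(\emptyset,\dots,\emptyset,\nu)$ with $\nu\neq\emptyset$. Then $J=\{\ell-1\}$, and (\ref{PF}) holds if $s_i-s_\ell\ge|\widetilde\bl|+n\nu_1$ for all $i<\ell$. The length of $\nu$ and the differences between $s_1,\dots,s_{\ell-1}$ are arbitrary.
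\end{example}

{\bf Remarks.} (i) There is no $\bs$ for which (\ref{PF}) holds for all $\bl$. Take $\lambda^{(\ell-1)}=(n^r)$, with the other components empty. The formula for $F_{\ell-1}$ shows that $S_{\check\bl}|\emptyset\rangle$ has the term $(\emptyset,\dots,\emptyset,(nr))$. For large $r$ this term has a bead above all beads of $\bl$. By (S), it cannot occur in $G^-(\bl;\bs)$.

(ii) In (b), one cannot keep only $\bt=\bs$. Let $\bl=((n),\emptyset,\emptyset)$ and $s_3\gg s_1\gg s_2$. Then (a) fails, but (\ref{PF}) holds, as one sees by applying Theorem B after the rotation (\ref{rot}). We do not know whether $\widehat S$ can be replaced by $S$ in (c).

\section{Proof of Proposition \ref{wedge}}

Fix $j\in J$. We call the sectors $\le j$ {\it upper} and the other sectors {\it lower}.

\subsection{Passing a full residue class}

The following lemma extends \cite[Lemma 5.19]{U}, in which all positions of an interval are occupied. We need only those of one residue.

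\begin{lemma}\label{pass}
Let $u=u^{(k)}_y$ with $k>j$. Take a finite interval of positions with endpoint $(y,k)$, and put $\varepsilon=1$ if this is its greatest element and $\varepsilon=-1$ otherwise. Let $W$ be the set of its positions in upper sectors, and let $Z\subset W$ consist of those with the residue of $y$. If the set of positions of an ordered wedge $a$ contains $Z$ and is contained in $W$, then
\[
a\wedge u=q^{\varepsilon|Z|}\,u\wedge a .
\]
\end{lemma}

\begin{proof}
Let $z$ be the ordered wedge of $Z$, and move $u$ to the left through $z$ by (\ref{mixed}). After a correction, the moving factor never returns to the endpoint, by (S). So any term involving a correction is a multiple of $u^{(k)}_{y'}\wedge z'$ with $y'\ne y$, where $z'$ has $|Z|$ factors, all from $Z$. The only ordered wedge which can occur in $z'$ is $z$. Their sums of heights differ, so $z'=0$. Hence $z\wedge u=q^{\varepsilon|Z|}u\wedge z$.

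By (S) and (T), $a$ is a linear combination of wedges $a'\wedge z$, where the factors of $a'$ lie in $W\setminus Z$. In $a'\wedge u\wedge z$, move $u$ to the left through $a'$. The first correction creates a factor from $Z$ on the right of the moving factor. The wedge on the right of the moving factor then lies in $W$ and has $|Z|+1$ factors with the residue of $y$, so it vanishes by (S). Hence $a'\wedge u\wedge z=u\wedge a'\wedge z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wedge}(i)]
Let $\bmu$ be separated. Suppose that the blocks before $C$ have been merged into one ordered wedge $a$, and put $j=\min C-1$. Insert the factors $u^{(k)}_y$ of $v_C$ into $a$, beginning with the greatest. The upper sectors contain $j\,r(y)$ positions of positive height below $(y,k)$ with the residue of $y$, and all of them are beads. By Lemma \ref{pass}, the insertion only produces the scalar $q^{j\,r(y)}$. These scalars cancel the one in (\ref{Phi}).
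\end{proof}

\subsection{An exchange rule}

The next lemma adapts the exchange rule of \cite[\S5.3]{I2} to the case where only one gap is large.

\begin{lemma}\label{exch}
Let $\bs$ be wide at $j$, and let $|\bmu|+nm\le N$. Let $a$ and $b$ be the ordered wedges of the beads of $|\bmu;\bs\rangle$ in the upper and the lower sectors. Then there are scalar multiples $a_\alpha$ of upper wedges, and lower wedges $b_\alpha$, such that
\[
a\wedge b=\sum_\alpha b_\alpha\wedge a_\alpha,\qquad a\wedge B_{-m}b=q^{2jm}\sum_\alpha(B_{-m}b_\alpha)\wedge a_\alpha .
\]
\end{lemma}

\begin{proof}
Choose a multiple $T$ of $n$ with $\max_{k>j}s_k+2N\le T\le\min_{i\le j}s_i-N$. Let $A$ be the span of the ordered upper wedges of charge $(s_1,\dots,s_j)$ and size at most $N$. We claim that there are linear maps $R^{c,k}_t\colon A\to A$ such that
\begin{equation}\label{one}
a\wedge u^{(k)}_y=q^{2j\,r(y)}\sum_{t=0}^N u^{(k)}_{y+t}\wedge R^{c,k}_t a
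\end{equation}
for all $a\in A$, $k>j$ and $1\le y\le T-N$ with $y\equiv c$.

An ordered wedge in $A$ has the form $a_+\wedge a_0$, where $a_0$ consists of all upper positions of heights $1,\dots,T$. Applying Lemma \ref{pass} to the parts of $a_0$ below and above $(y,k)$, we get
\[
a_0\wedge u^{(k)}_y=q^{2j\,r(y)-jT/n}\,u^{(k)}_y\wedge a_0 .
\]
Now move $u^{(k)}_y$ to the left through $a_+$, one factor at a time. The intermediate terms have the form $a_1\wedge u^{(k)}_{y+t}\wedge a_2\wedge a_0$, where $a_1$ is an initial segment of $a_+$. The sum of the heights in $a_2\wedge a_0$ is $t$ less than in the corresponding final segment of $a$. For that segment, the sum exceeds by at most $N$ the least value possible for an ordered wedge with the same sectors. Hence $a_2\wedge a_0=0$ if $t>N$, and we discard such terms as soon as they appear.

For $t\le N$ we have $y+t\le T$, so the moving factor is smaller than all factors of $a_1$. When it passes a factor of height $x$, the surviving corrections in (\ref{mixed}) replace $t$ by each $t'$ with $t<t'\le N$ and $y+t'\equiv x$, and they replace $x$ by $x-t'+t$. Neither these terms nor their coefficients depend on $y$, except through $c$. This proves (\ref{one}).

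Apply (\ref{one}) successively to the factors of $b$. If one factor of $b$ is raised by $nm$, its height is still at most $T-N$. The only changes in the result are that the same factor is raised by $nm$ in every term, and that a scalar $q^{2jm}$ appears. Summing over the factors of $b$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wedge}(ii)]
Put $H_j=\sum_{k>j}q^{(k-j-1)m}\widehat B'_{-m}[k]$. Then $H_0=B_{-m}$, $H_j=0$ for $j\ge\ell$, and
\[
H_j(a\wedge b)=q^{-jm}\,a\wedge B_{-m}b
\]
for upper wedges $a$ and lower wedges $b$. Let $j\in J$, and let $a,b$ be as in Lemma \ref{exch}. By (\ref{bar}), $\overline{b_\alpha\wedge a_\alpha}=q^{-e_\alpha}\,\overline{a_\alpha}\wedge\overline{b_\alpha}$, where $e_\alpha$ depends only on the residues of the factors. Hence
\[
\overline{H_j(a\wedge b)}=q^{-jm}\sum_\alpha q^{-e_\alpha}\,\overline{a_\alpha}\wedge B_{-m}\overline{b_\alpha}=H_j\,\overline{a\wedge b}.
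\]
By (T), $H_j$ commutes with the bar involution on all vectors of size at most $N-nm$. As in \cite[\S5.4]{I2},
\[
\widehat B_{-m}[d]=H_{d-1}-(q^m+q^{-m})H_d+H_{d+1}.
\]
If $\nu^{(d)}\ne\emptyset$, then each of $d-1,d,d+1$ is zero, lies in $J$, or is at least $\ell$. So these $\widehat B_{-m}[d]$ commute with the bar involution in the same range. Since $\widehat S$ is a polynomial in them with rational coefficients, the assertion follows.
\end{proof}

\section{Proof of Proposition \ref{converse}}

\subsection{The bar involution to first order}

Let $\bt\in P$, and put $\hbar=q-1$. We use the exterior algebra of \S2.3, with the scalar product for which the monomials are orthonormal. Let $\psi^{(d)}_x$ be left multiplication by the generator at $(x,d)$, and let $*$ denote the adjoint. Write $i\prec k$ if the block of $i$ precedes that of $k$. For $i\prec k$ and $m\in\Z$, put
\[
e^m_{ik}(x)=\psi^{(i)}_x\,\psi^{(k)*}_{x+nm}.
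\]
This operator moves a bead from $(x+nm,k)$ to $(x,i)$. For $x\ne y$, the operator $-e^m_{ik}(x)^*e^m_{ik}(y)$ replaces the factor $u^{(i)}_x$ by $u^{(i)}_y$ and the factor $u^{(k)}_{y+nm}$ by $u^{(k)}_{x+nm}$. Put
\[
\Xi=\sum_{i\prec k}\sum_{m\ge0}\sum_x e^m_{ik}(x)^*e^m_{ik}(x),\qquad
K=\sum_{i\prec k}\sum_{m\ge0}\sum_{x<y}e^m_{ik}(x)^*e^m_{ik}(y).
\]
We regard them as integer matrices in the basis $|\bmu\rangle$. They depend on $\bt$.

\begin{lemma}\label{first}
Let $w_0$ be the value of $w$ at $q=1$. In $\F[\bt]$ we have, modulo $\hbar^2$,
\[
\overline w-w\equiv2\hbar\,(K^*-K)\,w_0,\qquad
\overline{\Phi w}-\Phi w\equiv2\hbar\,(\Xi+K+K^*)\,w_0 .
\]
\end{lemma}

\begin{proof}
When a wedge with distinct factors is sorted by adjacent transpositions, each pair in the wrong order is exchanged once. All corrections are divisible by $\hbar$. So modulo $\hbar^2$, each such pair contributes its corrections once, and the rest of the computation may be done at $q=1$. Note that $q-q^{-1}\equiv2\hbar$.

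In (\ref{Phi}), the pairs in the wrong order are the beads $(x,i)<(y,k)$ with $i\prec k$. Their corrections are indexed by $z=x+nm$ with $m\ge0$ and $z<y$, and they add up to $-2\hbar K|\bmu\rangle$. The sum in the exponent in (\ref{Phi}) counts the pairs of a position $(x,i)$ and a greater bead $(y,k)$ of the same residue, with $i\prec k$. The transpositions compensate for those in which $(x,i)$ is a bead, and $\Xi$ counts the others. Hence
\begin{equation}\label{Phi1}
\Phi\equiv1-\hbar\,(\Xi+2K).
\end{equation}

In the reversed wedge in (\ref{bar}), all pairs are in the wrong order, and the transpositions cancel the scalar exactly. Let $\hbar D$ be the contribution of the pairs within blocks. The pairs $(x,i)<(y,k)$ with $i\prec k$ contribute $-2\hbar K$, as before. The pairs $(y,k)<(x,i)$ with $i\prec k$ contribute $-2\hbar L$, where
\[
L=\sum_{i\prec k}\sum_{m<0}\sum_{x>y}e^m_{ik}(x)^*e^m_{ik}(y).
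\]
Now $L+K^*$ is the same sum taken over all $m\in\Z$. So neither $L+K^*$ nor $D$ changes when the blocks are translated independently by multiples of $n$. The truncation plays no role here, since all these operators preserve the size. Thus $Q=D-2(L+K^*)$ is independent of $\bt\in P$, and
\[
\overline{|\bmu\rangle}\equiv\bigl(1+\hbar\,(Q+2K^*-2K)\bigr)|\bmu\rangle .
\]

Write $w\equiv w_0+\hbar w_1$. Then $\overline w-w\equiv\hbar\,\bigl((Q+2K^*-2K)w_0-2w_1\bigr)$. For $\bt^\infty$ we have $K=K^*=0$ and $\overline w=w$, so $Qw_0=2w_1$. This gives the first formula. By (\ref{Phi1}), $\overline{\Phi w}-\Phi w\equiv\overline w-w+2\hbar(\Xi+2K)w_0$, which gives the second.
\end{proof}

\subsection{Proof of part (i)}

Suppose that $\Phi_\bt w$ is $\bt$-invariant. Put $e^m_{ik}=\sum_xe^m_{ik}(x)$. Since
\[
\Xi+K+K^*=\sum_{i\prec k}\sum_{m\ge0}(e^m_{ik})^*\,e^m_{ik},
\]
Lemma \ref{first} implies that $e^m_{ik}w_0=0$ for all $i\prec k$ and $m\ge0$.

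As $w$ is not separated, Lemma \ref{adj} gives consecutive blocks $C,C'$, sectors $i\in C$, $k\in C'$ and $m\ge0$ such that some term of $w$ has a hole $(x,i)$ and a bead $(x+nm,k)$. For these blocks, choose $(m,k-i)$ lexicographically maximal. Then, whenever a term of $w$ has a hole $(x,i)$ and a bead $(x+nm,k)$, the hole is the least hole of its residue in $C$, and the bead is the greatest bead of its residue in $C'$.

Translate the blocks so that the multi charge becomes $\bt^\infty$, and translate $e^m_{ik}$ with them. In the standard bases, the sign of a matrix entry of this operator is given, up to a constant, by the numbers of beads above the two positions in their own sectors. So the translated operator still kills $w_0$.

After the translation, the hole lies above the bead. Consider the positions of the same residue strictly between them. By maximality, and because $\bt^\infty$ is wide, those in $C$ and in earlier blocks are beads, and those in $C'$ and in later blocks are holes. The number of beads passed is therefore independent of $x$ and of the term. So all contributions have the same sign in the basis $[\,\cdot\,]$ for $\bt^\infty$. By Lemma \ref{sign} for $w=G^-(\bl;\bt^\infty)$, they cannot cancel. This is a contradiction. \qed

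\subsection{Proof of part (ii)}

Let $C,C'$ be the blocks containing $j,j+1$. Call a term $\bpi$ of $w$ {\it bad} if $\gamma^c_j(\bpi;\bt)=-1$ for some $c$. For $m\geq 0$, the operator $e^m_{ik}(x)$ kills a term of $w$ unless the term is bad, $i\in C$, $k\in C'$ and $m=0$. We drop $m$ from the notation.

Suppose that $w$ is $\bt$-invariant. Then $w=G^-(\bl;\bt)$, and Lemma \ref{sign} gives $w_0=\pm\sum w_\bpi[\bpi]$, with $w_\bpi>0$ for all terms $\bpi$. By Lemma \ref{first},
\begin{equation}\label{wall}
\sum_{i\in C,\ k\in C'}\ \sum_{x\ne y}\mathrm{sgn}(y-x)\,e_{ik}(y)^*e_{ik}(x)\,w_0=0 .
\end{equation}
One of the sectors $j,j+1$ is active, so there are three cases.

\smallskip
{\bf Case 1.} $C=\{j\}$ and $C'=\{j+1\}$. Write $e(x)=e_{j,j+1}(x)$. This operator produces no sign in the basis $[\,\cdot\,]$. By Lemma \ref{supp}(ii), there is a bad term $\bpi$ which agrees with a term of $v$ in all residues but one. Since $v$ is separated, there is exactly one $x_0$ with $e(x_0)[\bpi]\ne0$. The monomial $\eta=e(x_0)[\bpi]$ is then killed by every $e(x)$.

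Let $Y$ be the set of $y$ with $e(y)^*\eta\ne0$. Counting beads gives $|Y|=t_j-t_{j+1}+2$, which is at least $2$ because $v$ is separated. For $y\in Y$, let $c_y\ge0$ be the coefficient of $e(y)^*\eta$ in $\sum w_\bpi[\bpi]$. The monomial $e(y)^*\eta$ is killed by $e(x)$ for $x\ne y$. Taking its coefficient in (\ref{wall}), we get
\[
\sum_{x\in Y}\mathrm{sgn}(y-x)\,c_x=0 .
\]
The choices $y=\max Y$ and $y=\min Y$ show that all $c_x$ vanish. This contradicts $c_{x_0}>0$.

\smallskip
{\bf Case 2.} $|C|\ge2$ and $C'=\{k\}$. No sector of $C$ is active. Let $h$ be the least height of a hole in $C$ among all bad terms. We claim that some bad term has a hole $(y,k)$ with $y<h$.

Take a bad term $\bpi$ with a hole of height $h$ in $C$, and a term $\bmu$ of $v$ of which it is a descendant. They agree on $C$. Let $c\equiv h$. Since $\bmu$ is separated, its beads of residue $c$ in sector $k$ have height less than $h$. If $(h-n,k)$ is a hole of $\bmu$, then $\bpi$ has a hole of height at most $h-n$ in sector $k$, by Lemma \ref{supp}(i). Otherwise $\gamma^c_j(\bmu;\bt)=0$. Then Lemma \ref{supp}(ii) gives a bad descendant of $\bmu$ in which a bead of residue $c$ in sector $k$ has reached height $h$, leaving a hole below $h$. This proves the claim.

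Fix such a $y$. Let $i\in C$ be maximal such that, for some $x$, some term of $w$ has holes at $(y,k)$ and $(x,i)$ and a bead at $(x,k)$. No bad term has a hole in $C$ below height $h$. Hence the part of the left hand side of (\ref{wall}) having a hole at $(y,i)$ is
\[
-\sum_{x\ge h}e_{ik}(y)^*e_{ik}(x)\,w_0 .
\]
At least one term of $w$ contributes to it. In every contributing term, the sectors strictly between $i$ and $k$ have beads at height $y$, because $y<h$, and at height $x$, because $i$ is maximal. So each contribution has the same sign, and the sum is not zero. This contradicts (\ref{wall}).

\smallskip
{\bf Case 3.} $C=\{i\}$ and $|C'|\ge2$. We repeat Case 2 with the order reversed and with beads and holes interchanged. Let $h$ be the greatest height of a bead in $C'$ among all bad terms. As above, some bad term has a bead $(y,i)$ with $y>h$. Let $k\in C'$ be minimal such that, for some $x$, some term has beads at $(y,i)$ and $(x,k)$ and a hole at $(x,i)$. The part of (\ref{wall}) having a bead at $(y,k)$ is $\sum_{x\le h}e_{ik}(y)^*e_{ik}(x)w_0$. In every contributing term, the sectors strictly between $i$ and $k$ have holes at heights $x$ and $y$. So this sum is not zero, again a contradiction. \qed

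\end{document}
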